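\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathfrak X}
\newcommand{\dd}{\mathrm d}
\newcommand{\dP}{\mathrm d^{\Pi}}
\newcommand{\pa}{\partial}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Modular classes and invariant measures of a single Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{modular class} $\md(E)$ of a skew algebroid is the obstruction to a homogeneous invariant density for a mechanical Hamiltonian on $E^*$. We remove both the homogeneity of the density and the mechanical form of the Hamiltonian for Lie algebroids over a compact base and, more generally, for almost Lie algebroids with closed modular forms. It is proved that a coercive Hamiltonian preserves a measurable density, bounded away from zero and infinity, on one energy shell surrounding the zero section if and only if the modular form has a bounded primitive. For transitive algebroids this means $\md(E)=0$. Further, a sharp inequality bounds the rates of volume expansion and contraction from below in terms of a \emph{norm of the modular class}. Examples over the circle show that neither assumption on the bracket can be dropped and that the primitive need not be continuous.
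\end{abstract}

\section{Introduction}

The \emph{modular class} of a Lie algebroid $E$ goes back to Weinstein \cite{We} and to Evens, Lu, and Weinstein \cite{ELW}. It measures the failure of Liouville's theorem for the linear Poisson structure on $E^*$. Grabowski \cite{Gr} extended it to \emph{skew algebroids}, whose brackets need not satisfy the Jacobi identity, and proved the equivalence of three properties \cite[Theorem 3.4]{Gr}: the class $\md(E)$ vanishes; all Hamiltonian vector fields preserve a homogeneous density on $E^*$; one Hamiltonian vector field of mechanical type preserves a homogeneous density. For Lie algebroids, the last criterion is due to Marrero \cite{Ma}.

A homogeneous density does not depend on the momenta, and one would like to know when $\md(E)$ obstructs the other invariant densities as well. It does so if the Hamiltonian is a kinetic energy. This was proved by Kozlov \cite{Ko} for Lie algebras, by Marrero \cite{Ma} for Lie algebroids, and by Fedorov, Garc\'\i a-Naranjo, and Marrero \cite{FGM} for skew algebroids. The last paper also treats densities preserved by all Hamiltonian vector fields. A related result for Poisson--Lie groups, which assumes a nondegenerate critical point of the Hamiltonian at the identity, can be found in \cite{GIMPR}.

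The argument for algebroids consists in differentiating the Liouville equation along the zero section. It needs a differentiable density, and it needs the zero section to consist of equilibria, so it breaks down when a potential is added. Garc\'\i a-Naranjo and Marrero \cite[Remark 3.12 and Section 4.1]{GM} showed, by an example with a nonholonomic particle, that the statement itself can then fail for skew algebroids. For Lie algebroids we know of no earlier criterion that allows both a potential and an arbitrary density.

Our aim is to give such a criterion, and to give it for every Hamiltonian $H$ that tends to $+\infty$ at infinity. No convexity is assumed. Let $E$ be a Lie algebroid over a compact base or, more generally, an almost Lie algebroid with closed modular forms. Let $h_0$ be the maximum of $H$ on the zero section. We prove that $H$ preserves a measurable density, bounded away from $0$ and $\infty$, on one shell $\{h_1<H<h_2\}$ with $h_1\ge h_0$ if and only if the modular form has a bounded primitive (Theorem \ref{main}). If $E$ is transitive, the condition is exactly $\md(E)=0$ (Theorem \ref{smooth}). We also show how large the obstruction is. If $\lambda(k)$ is the maximal rate of volume expansion, or of volume contraction, on the level $H=k$, and $R(h)$ is the radius of $\{H\le h\}$, then
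\[
\int_{h_0}^h\frac{\dd k}{\lambda(k)}\le\frac{R(h)}{\|\md(E)\|}
\]
whenever the norm on the right is nonzero, with equality for the kinetic energy (Theorem \ref{growth}). These theorems assume more about $E$ than \cite[Theorem 3.4]{Gr} does. Our examples show that none of the added assumptions can be omitted, even for mechanical Hamiltonians.

The idea is to pass from $E^*$ to $T^*M$. If $\rho$ is the anchor and $\phi$ is a modular form, the maps $p\mapsto\rho^*p+s\phi$ preserve the brackets. They turn a Hamiltonian on $E^*$ into a family of Hamiltonians on $T^*M$, and the divergence we want to control is the derivative of this family in $s$. A time average of a graph selector for the family is then an approximate primitive of $\phi$. Graph selectors are due to Sikorav, Chaperon \cite{Ch}, and Oh \cite{Oh}; we use the version in \cite{PPS}. For de Rham classes on cotangent bundles, the principle that the derivative of an action with respect to a closed form is a rotation number is due to Mather \cite{Mat}. Non-convex versions were found by Polterovich \cite{Po}, Vichery \cite{Vi}, and Viterbo \cite{Vt}, and the device of treating $s$ as an extra base variable appears in \cite{Vi}. Smoothing Lipschitz solutions of convex differential inequalities is a step taken from \cite{CIPP,PPS}. What we add is the passage from the modular class to this setting and the estimate of Theorem \ref{key}, which controls a primitive and its error at the same time.

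The plan is the following. Section 2 fixes the notation and introduces the norm of the modular class. The realizations in $T^*M$ are described in Section 3, and the basic estimate is derived in Section 4. It is applied to invariant densities in Section 5 and to the growth of volume in Section 6. Section 7 contains the examples.

\section{Skew algebroids and modular forms}

Let $E\to M$ be a vector bundle of rank $n\ge1$ with dual $\pi:E^*\to M$. Unless stated otherwise, \emph{$M$ is compact, connected, and without boundary}; it may be a point. Hamiltonians and sections are smooth. We fix a bundle metric and put $\|\alpha\|=\max_M|\alpha|$ for $\alpha\in\Sec(E^*)$.

We follow the conventions of \cite{Gr}. A \emph{skew algebroid} structure on $E$ consists of an anchor $\rho:E\to TM$ and a skew-symmetric bracket of sections with $[X,fY]=\rho(X)(f)Y+f[X,Y]$. For a local basis $(e_i)$ we write $[e_i,e_j]=c^k_{ij}e_k$ and $\rho(e_i)=\rho^a_i\pa_{x^a}$. In the associated coordinates $(x^a,\xi_i)$, the corresponding linear bivector field $\Pi$ on $E^*$ is given by
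\begin{equation}\label{br}
\{\xi_i,\xi_j\}=c^k_{ij}\xi_k,\qquad \{\xi_i,x^a\}=\rho^a_i,\qquad \{x^a,x^b\}=0 .
\end{equation}
The Hamiltonian vector field $\X_H=\{H,\cdot\}$ preserves $H$. We denote its flow by $\Phi^t_H$. On functions and on sections of $E^*$, the de Rham derivative is
\[
\dP f=\rho^*\dd f,\qquad \dP\alpha(X,Y)=\rho(X)\bigl(\alpha(Y)\bigr)-\rho(Y)\bigl(\alpha(X)\bigr)-\alpha([X,Y]).
\]
The algebroid is \emph{almost Lie} if $\rho([X,Y])=[\rho(X),\rho(Y)]$, in which case $\dP\dP f=0$. It is \emph{transitive} if $\rho$ is onto.

A \emph{homogeneous density} $\Omega$ on $E^*$ is locally $e^{g(x)}|\dd x\,\dd\xi|$ with $g$ smooth. Its \emph{modular form} is
\begin{equation}\label{modform}
\phi=\bigl(c^k_{ik}+\pa_{x^a}\rho^a_i+\rho^a_i\pa_{x^a}g\bigr)e^i\in\Sec(E^*).
\end{equation}
It satisfies $\dv_\Omega\X_H=\phi^v(H)$ for all $H$, where $\phi^v=\phi_i\pa_{\xi_i}$ is the vertical lift \cite[Theorem 3.3]{Gr}. The modular form of $e^f\Omega$ is $\phi+\dP f$. The class of $\phi$ modulo $\dP C^\infty(M)$ is $\md(E)$, and we call $E$ \emph{unimodular} if $\md(E)=0$.

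\begin{definition}
A skew algebroid satisfies \emph{condition} (L) if it is almost Lie and one, hence each, of its modular forms is $\dP$-closed.
\end{definition}

Every Lie algebroid satisfies (L) \cite{ELW}. The Jacobi identity is not necessary: the product of a Lie algebroid with $\R^7$, equipped with the cross product, also satisfies (L).

We define the \emph{norm of the modular class} by
\[
\|\md(E)\|=\inf\{\|\phi+\dP f\|: f\in C^\infty(M)\}.
\]
In general this is only a seminorm. We say that the anchor is \emph{fibred} if $\rho(E)=\ker Tq$ for a surjective submersion $q:M\to B$ with connected fibres. This covers transitive algebroids ($B$ a point) and algebroids with zero anchor ($B=M$).

\begin{proposition}\label{fibred}
If the anchor is fibred and $\|\md(E)\|=0$, then $\md(E)=0$.
\end{proposition}

\begin{proof}
Let $\phi+\dP f_j\to0$ uniformly. Then $\phi$ vanishes on $\ker\rho$, so $\phi=\rho^*\theta$ for a smooth 1-form $\theta$ along the fibres of $q$. On each fibre $\dd f_j\to-\theta$ uniformly, so $\theta$ has zero integral over every loop in a fibre. For a local section $\sigma:U\to M$ of $q$, put $f_U(x)=-\int_{\sigma(q(x))}^x\theta$, where the integral is taken within the fibre. This function is smooth because $q$ is locally trivial, and $\dP f_U=-\phi$. Gluing the $f_U$ by a partition of unity on $B$ gives a global primitive.
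\end{proof}

For $\alpha\in\Sec(E^*)$ and $z\in E^*$ we write
\[
D^\alpha_H(t,z)=\int_0^t\alpha^v(H)\bigl(\Phi^\tau_H(z)\bigr)\,\dd\tau .
\]
For the modular form this is the logarithm of the Jacobian of the flow:
\begin{equation}\label{jac}
(\Phi^t_H)^*\Omega=\exp\bigl(D^\phi_H(t,\cdot)\bigr)\,\Omega .
\end{equation}
Since $H$ is conserved and $\X_{\chi\circ H}=\chi'(H)\X_H$ for a smooth $\chi:\R\to\R$, we also have
\begin{equation}\label{rep}
D^\alpha_{\chi\circ H}(t,z)=D^\alpha_H\bigl(\chi'(H(z))\,t,\,z\bigr).
\end{equation}

We call $H$ \emph{coercive} if $H(z)\to+\infty$ as $|z|\to\infty$. Its sublevel sets are then compact and its flow is complete. We put
\[
h_0=\max_{x\in M}H(0_x),\qquad R(h)=\max\{|z|:H(z)\le h\}\quad(h>h_0).
\]
A \emph{shell} of $H$ is a set $\{h_1<H<h_2\}$ with $h_0\le h_1<h_2<\infty$. Every Hamiltonian of mechanical type, that is, a kinetic energy plus a potential $V$, is coercive, and $h_0=\max V$.

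\section{Cotangent realizations}

We equip $T^*M$ with the canonical bracket, $\{p_a,x^b\}=\delta^b_a$. For $\alpha\in\Sec(E^*)$ and $s\in\R$ we define
\[
J_s:T^*M\to E^*,\qquad J_s(x,p)=\rho_x^*\,p+s\,\alpha(x).
\]

\begin{proposition}\label{real}
The maps $J_s$ preserve the brackets for all $s$ if and only if $E$ is almost Lie and $\dP\alpha=0$.
\end{proposition}

\begin{proof}
It suffices to test the coordinate functions. We have $\xi_i\circ J_s=\rho^a_ip_a+s\alpha_i$, so the last two relations in (\ref{br}) are always preserved. For the first one,
\[
\{\xi_i\circ J_s,\xi_j\circ J_s\}-(c^k_{ij}\xi_k)\circ J_s
=\bigl\langle p,[\rho(e_i),\rho(e_j)]-\rho([e_i,e_j])\bigr\rangle+s\,\dP\alpha(e_i,e_j).\qedhere
\]
\end{proof}

\begin{lemma}\label{flow}
Let $E$ be almost Lie, let $\dP\alpha=0$, and let $G$ be a Hamiltonian on $E^*$ which is constant outside a compact set. Then $G_s=G\circ J_s$ has a complete flow $\Psi^t_s$ on $T^*M$, and
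\[
J_s\circ\Psi^t_s=\Phi^t_G\circ J_s,\qquad \pa_sG_s=\alpha^v(G)\circ J_s .
\]
\end{lemma}

\begin{proof}
Hamilton's equations for $G_s$ are
\[
\dot x^a=\rho^a_i\,\pa_{\xi_i}G,\qquad
\dot p_a=-\pa_{x^a}G-\pa_{\xi_i}G\,\bigl(p_b\,\pa_{x^a}\rho^b_i+s\,\pa_{x^a}\alpha_i\bigr),
\]
with the derivatives of $G$ evaluated at $J_s(x,p)$. These derivatives are bounded in each chart of a suitable finite atlas. Hence $\bigl|\frac{\dd}{\dd t}|p|^2\bigr|\le c\,(1+|p|^2)$ for a Riemannian metric on $M$, and the flow is complete. The first identity follows from Proposition \ref{real}, and the second is the chain rule.
\end{proof}

The functions $G_s$ are in general not proper. Only the completeness of their flows will be used.

\section{Graph selectors}

We need one result from symplectic topology.

\begin{theorem}[Sikorav, Chaperon, Oh; see {\cite[Theorem 2.1]{PPS}}]\label{selector}
Let $Y$ be a closed manifold, and let $\Lambda\subset T^*Y$ be the image of the zero section under a Hamiltonian isotopy. There is a Lipschitz function $u:Y\to\R$, smooth on an open set $Y_0$ of full measure, such that $(y,\dd u(y))\in\Lambda$ for all $y\in Y_0$.
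\end{theorem}

In the rest of this section $E$ is almost Lie and $\alpha\in\Sec(E^*)$ is closed. By a \emph{step Hamiltonian of radius $R$} we mean a smooth function $G:E^*\to[0,1]$ which vanishes in a neighbourhood of the zero section and equals $1$ where $|z|>R$. For such a function we put
\[
P(T)=\sup\{D^\alpha_G(t,z):0\le t\le T,\ z\in E^*\}.
\]
This number is nonnegative, and it is finite because $\alpha^v(G)$ has compact support.

\begin{proposition}\label{HJ}
Let $G$ be a step Hamiltonian and $T,S>0$. There is a Lipschitz function $u$ on $M\times[0,T]\times[0,S]$ with the following properties.
\begin{itemize}
\item[(a)] For almost every $(x,t,s)$, the function $u$ is differentiable at $(x,t,s)$ and there is $y\in M$ such that
\[
\zeta:=\rho^*\dd_xu+s\,\alpha(x)=\Phi^t_G\bigl(s\,\alpha(y)\bigr),\qquad
\pa_tu=-G(\zeta),\qquad \pa_su=-D^\alpha_G\bigl(t,s\,\alpha(y)\bigr).
\]
\item[(b)] Everywhere, $u(x,0,s)=0$ and $-sP(T)\le u(x,t,s)\le0$.
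\end{itemize}
\end{proposition}

\begin{proof}
Let $Y=M\times(\R/2T\Z)\times(\R/2S\Z)$, with points $(x,t,s)$ and conjugate momenta $(p,\eta_1,\eta_2)$. Choose smooth functions $\hat t$ and $\hat s$ on the two circles with $\hat t(t)=t$ on $[0,T]$ and $\hat s(s)=s$ on $[0,S]$. On $T^*Y$ consider the Hamiltonian
\[
\mathcal G=\hat t(t)\,G_{\hat s(s)}(x,p).
\]
Along its flow $t$ and $s$ are constant, the pair $(x,p)$ follows $\Psi_{\hat s}$ at speed $\hat t$, and by Lemma \ref{flow}
\[
\dot\eta_1=-\hat t\,'\,G\circ J_{\hat s},\qquad \dot\eta_2=-\hat t\,\hat s'\,\alpha^v(G)\circ J_{\hat s}.
\]
So the flow is complete. Let $\Lambda$ be the image of the zero section at time $1$. Since $J_s(y,0)=s\alpha(y)$, Lemma \ref{flow} shows that every point of $\Lambda$ over $(x,t,s)\in M\times(0,T)\times(0,S)$ satisfies
\[
J_s(x,p)=\Phi^t_G(s\alpha(y)),\qquad \eta_1=-G(J_s(x,p)),\qquad \eta_2=-D^\alpha_G(t,s\alpha(y))
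\]
for some $y\in M$. The function $u$ given by Theorem \ref{selector} therefore has property (a).

For small $s$, the image of $s\alpha$ lies in an open set on which $G=0$. Hence $\Lambda$ coincides with the zero section over $M\times(0,T)\times(0,\delta)$ for some $\delta>0$, and $u$ is constant there. Subtracting this constant, we get $u(x,t,0)=0$.

By (a), almost everywhere we have $\pa_su\ge-P(T)$, $|\pa_su|\le t\max|\alpha^v(G)|$, and $\pa_tu\le0$. As $u$ is Lipschitz, these inequalities can be integrated along almost every coordinate line, and the results extend to all points by continuity. The first gives $u\ge-sP(T)$, the second gives $u(x,0,s)=0$, and the third then gives $u\le0$.
\end{proof}

Averaging $u$ over time produces an approximate primitive of $\alpha$.

\begin{theorem}\label{key}
Let $E$ be almost Lie, let $\dP\alpha=0$, and let $G$ be a step Hamiltonian of radius $R$. For all $T,s,\varepsilon>0$ with $s\|\alpha\|>R$, there is $f\in C^\infty(M)$ such that $-P(T)\le f\le0$ and
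\begin{equation}\label{est}
\|\alpha+\dP f\|\le\frac Rs+\bigl(s\|\alpha\|-R\bigr)\frac{P(T)}T+\varepsilon .
\end{equation}
\end{theorem}

\begin{proof}
Take $u$ from Proposition \ref{HJ} with $S>s$. The right-hand side of (\ref{est}) is continuous in $s$. By Fubini's theorem we may thus move $s$ slightly and assume that property (a) holds, for this $s$, at almost every $(x,t)$. We claim that at such points
\begin{equation}\label{zeta}
|\zeta|\le R+\bigl(s\|\alpha\|-R\bigr)\,G(\zeta).
\end{equation}
If $G(\zeta)<1$, then $|\zeta|\le R$. If $G(\zeta)=1$, then $\zeta$ is a maximum of $G$, hence a fixed point of $\Phi^t_G$. In this case $\zeta=s\alpha(y)$, so $|\zeta|\le s\|\alpha\|$. This proves (\ref{zeta}).

Now put
\[
f_0(x)=\frac1{sT}\int_0^Tu(x,t,s)\,\dd t .
\]
This function is Lipschitz, and $-P(T)\le f_0\le0$. For almost every $x$ we may differentiate under the integral sign, and we obtain
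\[
\alpha+\rho^*\dd f_0=\frac1{sT}\int_0^T\zeta\,\dd t,\qquad
\int_0^TG(\zeta)\,\dd t=-u(x,T,s)\le sP(T).
\]
Together with (\ref{zeta}), this gives
\[
|\alpha+\rho^*\dd f_0|\le\frac Rs+\bigl(s\|\alpha\|-R\bigr)\frac{P(T)}T\qquad\text{almost everywhere}.
\]

It remains to smooth $f_0$. Let $(\kappa_l)$ be a finite partition of unity subordinate to coordinate charts. Let $f_{l,\delta}$ be the convolution of $f_0$, in the $l$-th chart, with a nonnegative mollifier of width $\delta$. The function $f_\delta=\sum_l\kappa_lf_{l,\delta}$ is smooth, takes values in $[-P(T),0]$, and satisfies
\[
\dd f_\delta=\sum_l\kappa_l\,\dd f_{l,\delta}+\sum_l(f_{l,\delta}-f_0)\,\dd\kappa_l .
\]
The second sum tends to $0$ uniformly. In the first sum, $\dd f_{l,\delta}(x)$ is an average of the bounded form $\dd f_0$ over points within distance $\delta$ of $x$. The function $(x,p)\mapsto|\alpha(x)+\rho_x^*p|$ is convex in $p$ and uniformly continuous on bounded sets. Hence $f=f_\delta$ satisfies (\ref{est}) for small $\delta$.
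\end{proof}

\section{Invariant densities}

Fix a homogeneous density $\Omega$ with modular form $\phi$, and a constant $C\ge0$. A measure $w\Omega$ on an open subset of $E^*$ will be called \emph{$C$-comparable with $\Omega$} if $w$ is measurable and $c\le w\le e^Cc$ almost everywhere for some $c>0$. We call it \emph{homogeneous} if $w$ is the pull-back of a function on $M$. Every continuous positive density is comparable with $\Omega$ on relatively compact sets. The following is our main result.

\begin{theorem}\label{main}
Let $E$ be a Lie algebroid over a compact base or, more generally, a skew algebroid satisfying {\rm(L)}. Let $H$ be any coercive Hamiltonian and $W$ any shell of $H$. For each $C\ge0$ the following are equivalent.
\begin{itemize}
\item[(a)] There is $f\in L^\infty(M)$ with $-C\le f\le0$ and $\phi+\dP f=0$ in the sense of distributions.
\item[(b)] All Hamiltonian vector fields preserve a homogeneous measure on $E^*$ which is $C$-comparable with $\Omega$.
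\item[(c)] The flow of $\X_H$ preserves a measure on $W$ which is $C$-comparable with $\Omega$.
\item[(d)] The Jacobian of $\Phi^t_H$ with respect to $\Omega$ is at most $e^C$ on $W$, for all $t\ge0$.
\item[(e)] There are $f_j\in C^\infty(M)$ with $-C\le f_j\le0$ and $\|\phi+\dP f_j\|\to0$.
\end{itemize}
In particular, \textup{(c)} and \textup{(d)} depend neither on $H$ nor on $W$, and they imply $\|\md(E)\|=0$.
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b). For any Hamiltonian $F$ we have, as distributions,
\[
\X_F(f\circ\pi)=\pa_{\xi_i}F\cdot\bigl(\rho(e_i)f\bigr)\circ\pi=-\phi^v(F).
\]
Hence $\frac{\dd}{\dd t}(\Phi^t_F)^*(f\circ\pi)=-(\Phi^t_F)^*\phi^v(F)$ wherever the flow is defined. Integrating, we get $f\circ\pi\circ\Phi^t_F=f\circ\pi-D^\phi_F(t,\cdot)$ almost everywhere. By (\ref{jac}), the measure $e^{f\circ\pi}\Omega$ is invariant.

(b) $\Rightarrow$ (c) holds because $W$ is invariant.

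(c) $\Rightarrow$ (d). If $w\Omega$ is invariant, then (\ref{jac}) gives $D^\phi_H(t,\cdot)=\log w-\log w\circ\Phi^t_H\le C$ almost everywhere on $W$. The left-hand side is continuous, so the bound holds everywhere on $W$.

(d) $\Rightarrow$ (e). We may assume $\phi\neq0$. Write $W=\{h_1<H<h_2\}$. Choose a smooth nondecreasing $\chi$ which goes from $0$ to $1$, with $\chi'$ compactly supported in $(h_1,h_2)$. Since $h_1\ge h_0$, the function $G=\chi\circ H$ is a step Hamiltonian of radius $R=R(h_2)$. Take $\alpha=\phi$. By (\ref{rep}) and (d), we have $P(T)\le C$ for every $T$. For large $j$, apply Theorem \ref{key} with $s=j$, $T=j^2$, and $\varepsilon=1/j$. We get $f_j$ with $-C\le f_j\le0$ and
\[
\|\phi+\dP f_j\|\le\frac{R+C\|\phi\|+1}{j}.
\]

(e) $\Rightarrow$ (a). Take a weak-$*$ limit of a subsequence of $(f_j)$ in $L^\infty(M)$.
\end{proof}

When the anchor is fibred, we recover the modular class itself.

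\begin{theorem}\label{smooth}
Let $E$ satisfy {\rm(L)} and have a fibred anchor; for instance, let $E$ be a transitive Lie algebroid over a compact base. The following are equivalent.
\begin{itemize}
\item[(a)] $\md(E)=0$.
\item[(b)] All Hamiltonian vector fields preserve a smooth homogeneous density on $E^*$.
\item[(c)] Some coercive Hamiltonian preserves, on one of its shells, a measure whose density is locally bounded away from $0$ and $\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
The implication (a) $\Rightarrow$ (b) follows from $\dv_\Omega\X_H=\phi^v(H)$, and (b) $\Rightarrow$ (c) is clear. Assume (c). On a smaller shell, relatively compact in the given one, the measure is $C$-comparable with $\Omega$ for some $C$. Theorem \ref{main} gives $\|\md(E)\|=0$, and Proposition \ref{fibred} gives (a).
\end{proof}

\begin{example}
Let $Q\to M$ be a principal $K$-bundle with $Q$ connected, and let $E=TQ/K$ be its Atiyah algebroid. The modular class is the characteristic class of the top exterior power of the adjoint bundle \cite{ELW}. An invariant density on that bundle is an equivariant, locally constant function on $Q$. So $\md(E)=0$ exactly when $|\det\mathrm{Ad}|\equiv1$ on $K$. Consequently, the reduced flow on $T^*Q/K$ of an arbitrary coercive Hamiltonian has a continuous positive invariant density if and only if $K$ is unimodular. Potentials and magnetic terms are allowed. For $M$ a point and a quadratic Hamiltonian, we recover Kozlov's theorem \cite{Ko}.
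\end{example}

\section{Growth of volume}

Let $H$ be coercive. For $k>h_0$, the level $H^{-1}(k)$ is compact and nonempty. Let $\mathcal M_k$ be the set of invariant Borel probability measures on it. The maximal rates of expansion and contraction of volume on this level are
\[
\lambda_\pm(k)=\max\Bigl\{0,\ \max_{\mu\in\mathcal M_k}\ \pm\int\phi^v(H)\,\dd\mu\Bigr\}.
\]
They do not depend on the modular form, since $(\dP f)^v(H)=\X_H(f\circ\pi)$ has integral zero against every invariant measure. They are upper semicontinuous in $k$, by weak compactness. If $\lambda_+(k)>0$, then (\ref{jac}) and Birkhoff's theorem give an orbit on the level along which the Jacobian grows exponentially. Likewise, $\lambda_-(k)>0$ gives an orbit along which it decays exponentially. Taking the infimum over all modular forms, we see that
\begin{equation}\label{upper}
\lambda_\pm(k)\le\|\md(E)\|\,\max_{H=k}|\pa_\xi H| .
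\end{equation}
In particular, both rates vanish if $\|\md(E)\|=0$. Theorem \ref{key} provides a bound in the opposite direction.

\begin{theorem}\label{growth}
Let $E$ satisfy {\rm(L)}, with $\|\md(E)\|>0$. For every coercive Hamiltonian, every $h>h_0$, and each choice of sign,
\begin{equation}\label{ineq}
\int_{h_0}^h\frac{\dd k}{\lambda_\pm(k)}\le\frac{R(h)}{\|\md(E)\|}.
\end{equation}
In particular, $\lambda_+(k)>0$ and $\lambda_-(k)>0$ for almost every $k>h_0$. Equality holds in \textup{(\ref{ineq})} for $H=\frac12|\xi|^2$.
\end{theorem}

\begin{proof}
Write $N=\|\md(E)\|$ and $R=R(h)$. We treat $\lambda_+$; for $\lambda_-$, replace $\phi$ by $-\phi$ throughout. The function $1/\lambda_+$ is lower semicontinuous. Its integral over $(h_0,h)$ is therefore the supremum of $I=\int\kappa$ over all nonzero $\kappa\in C^\infty_c(h_0,h)$ with $\kappa\ge0$ and $\kappa\lambda_+\le1$. Fix such a $\kappa$. We must show that $I\le R/N$.

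Put $\chi(k)=I^{-1}\int_{-\infty}^k\kappa$. Then $G=\chi\circ H$ is a step Hamiltonian of radius $R$. Let $\alpha=\phi$ be any modular form. We claim that
\begin{equation}\label{rate}
\ell:=\limsup_{T\to\infty}\frac{P(T)}T\le\frac1I .
\end{equation}
We may assume $\ell>0$. Choose $T_j\to\infty$, $t_j\in[0,T_j]$, and $z_j$ with $D^\phi_G(t_j,z_j)/T_j\to\ell$. For large $j$, the energies $k_j=H(z_j)$ lie in the support of $\kappa$, so we may assume $k_j\to k\in(h_0,h)$. Put $\tau_j=\chi'(k_j)t_j$. By (\ref{rep}), $D^\phi_H(\tau_j,z_j)=D^\phi_G(t_j,z_j)\to\infty$. Since $\phi^v(H)$ is bounded on $\{H\le h\}$, it follows that $\tau_j\to\infty$. Hence a subsequence of the normalized time measures on the orbit segments $\Phi_H^{[0,\tau_j]}(z_j)$ converges weakly to some $\mu\in\mathcal M_k$. Along this subsequence,
\[
\frac{D^\phi_G(t_j,z_j)}{T_j}\le\chi'(k_j)\,\frac{D^\phi_H(\tau_j,z_j)}{\tau_j}
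\longrightarrow\chi'(k)\int\phi^v(H)\,\dd\mu\le\frac{\kappa(k)\lambda_+(k)}I\le\frac1I ,
\]
which proves (\ref{rate}).

Now let $s>R/N$, so that $s\|\phi\|>R$. The left-hand side of (\ref{est}) is at least $N$. Letting $\varepsilon\to0$ and $T\to\infty$ there, we get
\[
N\le\frac Rs+\frac{s\|\phi\|-R}{I}.
\]
The infimum over all modular forms gives $(sN-R)/s\le(sN-R)/I$, that is, $I\le s$. Letting $s$ decrease to $R/N$ proves (\ref{ineq}).

For $H=\frac12|\xi|^2$ we have $h_0=0$ and $R(h)=\sqrt{2h}$, while (\ref{upper}) reads $\lambda_\pm(k)\le N\sqrt{2k}$. So the integral in (\ref{ineq}) is also at least $\sqrt{2h}/N$.
\end{proof}

Thus a transitive Lie algebroid over a compact base admits only two kinds of behaviour. Either all Hamiltonian flows preserve a common smooth density, or every coercive Hamiltonian both expands and contracts volume exponentially on almost every level above $h_0$. On star-shaped levels there are no exceptional energies. Let $\Delta=\xi_i\pa_{\xi_i}$ be the Euler vector field.

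\begin{corollary}
Let $E$ satisfy {\rm(L)}, let $H$ be coercive, and let $k>h_0$. If $\Delta(H)\ge m>0$ on $H^{-1}(k)$, then $\lambda_\pm(k)\ge m\,\|\md(E)\|/R(k)$. In particular, for $H=\frac12|\xi|^2+V$ and every $k>\max V$,
\[
\frac{\sqrt2\,(k-\max V)}{\sqrt{k-\min V}}\,\|\md(E)\|\ \le\ \lambda_\pm(k)\ \le\ \sqrt{2(k-\min V)}\ \|\md(E)\| .
\]
\end{corollary}

\begin{proof}
By (\ref{upper}) we may assume $N=\|\md(E)\|>0$. Each ray in a fibre meets $\Sigma=H^{-1}(k)$ exactly once, and transversally. So there is a function $F$, smooth off the zero section and positively homogeneous of degree $1$, with $\Sigma=F^{-1}(1)$. Both $\X_F$ and $\phi^v(F)$ are invariant under positive homotheties. Hence the rates of $F$ have the same values $\lambda^F_\pm$ on all positive levels.

For $0<\delta<1$, choose a smooth nondecreasing $\beta$ which is constant near $0$ and satisfies $\beta(r)=r$ for $r\ge\delta$. Theorem \ref{growth}, applied to $\beta\circ F$ with $h=1$, gives $(1-\delta)/\lambda^F_\pm\le R(k)/N$. Hence $\lambda^F_\pm\ge N/R(k)$.

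On $\Sigma$ we have $\dd H=\Delta(H)\,\dd F$. Therefore $\X_H=\Delta(H)\X_F$ and $\phi^v(H)=\Delta(H)\phi^v(F)$ there. If $\mu$ is an invariant probability measure of $\X_F$ on $\Sigma$, then $\mu/\Delta(H)$ is invariant for $\X_H$ and has mass at most $1/m$. Normalizing it, we get $\lambda_\pm(k)\ge m\lambda^F_\pm$.

In the mechanical case $\Delta(H)=2(k-V)$ on $\Sigma$ and $R(k)=\sqrt{2(k-\min V)}$. The upper bound is (\ref{upper}).
\end{proof}

\section{Examples}

We first show that both parts of condition (L) are needed in Theorems \ref{main}, \ref{smooth}, and \ref{growth}, and that Theorem \ref{smooth} does not hold for all Lie algebroids.

Let $M=\R/2\pi\Z$ and $a,b,V\in C^\infty(M)$. On the trivial bundle with basis $e_1,\dots,e_4$, put
\[
\rho(e_1)=a\,\pa_x,\quad\rho(e_2)=b\,\pa_x,\quad\rho(e_3)=\rho(e_4)=0,\qquad
[e_1,e_3]=c_1e_3,\quad[e_2,e_4]=c_2e_4,
\]
where $c_1=aV'-a'$ and $c_2=-b'$. The brackets of the remaining pairs of basis sections are zero. This algebroid is almost Lie if and only if $ab'=a'b$. For $\Omega=|\dd x\,\dd\xi|$, formula (\ref{modform}) gives
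\[
\phi=aV'\,e^1,\qquad \dP\phi=-b\,(aV')'\,e^1\wedge e^2 .
\]
For the mechanical Hamiltonian $H=\frac12\sum_i\xi_i^2+V$ we have
\[
\dot\xi_1=-c_1\xi_3^2-aV',\qquad\dot\xi_3=c_1\xi_1\xi_3 .
\]
So $\psi=\frac12(\xi_1^2+\xi_3^2)$ satisfies $\X_H(\psi)=-aV'\xi_1=-\dv_\Omega\X_H$. Thus, \emph{for all $a$, $b$, and $V$, the smooth positive density $e^\psi\Omega$ is invariant under $\X_H$}, and consequently $\lambda_\pm\equiv0$. Three choices of the data give the following.

\begin{theorem}\label{counter}
Each of the following classes contains a non-unimodular algebroid over the circle with a mechanical Hamiltonian that preserves a smooth positive density on the whole of $E^*$:
\begin{itemize}
\item[(i)] transitive almost Lie algebroids;
\item[(ii)] transitive skew algebroids with a closed modular form;
\item[(iii)] Lie algebroids.
\end{itemize}
In \textup{(i)} and \textup{(ii)} we have $\|\md(E)\|>0$. In \textup{(iii)} the modular form has a bounded primitive but no continuous one.
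\end{theorem}

\begin{proof}
(i) Take $a=b=1$ and $V=\sin x$. The algebroid is transitive and almost Lie. The form $\phi=\cos x\,e^1$ does not vanish on the section $e_1-e_2$ of $\ker\rho$, so it is not exact.

(ii) Choose disjoint closed arcs $I_+$ and $I_-$. Choose $V$ with $V'$ supported in their interiors and $\int_{I_+}V'\,\dd x=1$. Let $a=\cos\beta$ and $b=\sin\beta$, where $\beta=0$ on $I_+$ and $\beta=\pi/2$ on $I_-$. The anchor is onto. The function $aV'$ is supported in $I_+$, where $b=0$, so $\dP\phi=0$. Moreover $\phi=\rho^*\theta$, where $\theta$ equals $\dd V$ on $I_+$ and $0$ elsewhere. Since $\oint\theta=1$, the form $\phi$ is not exact.

In both cases Proposition \ref{fibred} gives $\|\md(E)\|>0$.

(iii) Let $a$ be positive on $(0,\pi)$ and zero elsewhere, let $b$ be positive on $(\pi,2\pi)$ and zero elsewhere, and let $V=\cos x$. Then $ab'=a'b=0$, so the algebroid is almost Lie and its Jacobiator is a tensor. On triples of basis sections the Jacobiator takes, up to sign, only the values $0$, $bc_1'e_3$, and $ac_2'e_4$. These all vanish, so we have a Lie algebroid.

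The equation $\phi+\dP f=0$ means $a(f+V)'=0$ and $bf'=0$. Its bounded solutions are the functions for which $f+V$ is constant on $(0,\pi)$ and $f$ is constant on $(\pi,2\pi)$. None of them is continuous, because $V(0)\ne V(\pi)$.
\end{proof}

Hence $L^\infty(M)$ cannot be replaced by $C^0(M)$ in Theorem \ref{main}(a), even when the invariant density in (c) is smooth and globally defined.

\begin{example}
The phenomenon found in \cite{GM} also occurs in nonholonomic mechanics on a compact configuration space. On the torus with angles $(x,y,z)$, take the potential $V=\sin(x+y)$, the metric $\dd y^2+\dd z^2+(\dd x-e^V\dd z)^2$, and the constraint $\dot x=e^V\dot z$. The constraint distribution has the orthonormal basis $e_1=\pa_z+e^V\pa_x$, $e_2=\pa_y$. The commutator $-V_ye^V\pa_x$ of these fields is orthogonal to the distribution. So the projected bracket of \cite{GLMM} is $[e_1,e_2]=0$, and
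\[
\dot\xi_1=-e^VV_x,\qquad\dot\xi_2=-V_y,\qquad\phi=e^VV_x\,e^1 .
\]
The density $e^{\xi_1^2/2}\Omega$ is invariant. If $\phi+\dP f=0$, then the mean $\bar f$ of $f$ over $z$ satisfies $\bar f_x=-V_x$ and $\bar f_y=0$. This contradicts $V_{xy}\not\equiv0$, so $\phi$ has no primitive, even among distributions.
\end{example}

\begin{remark}
The other hypotheses are needed as well, already for transitive Lie algebroids.

\emph{The energy threshold.} Over the circle take $\rho(e_1)=\pa_x$, $\rho(e_2)=0$, $[e_1,e_2]=e_2$, and $H=\frac12|\xi|^2+\cos x$. The form $\phi=\rho^*\dd x$ is not exact, and $h_0=1$. The set $\{H<h_0\}$ lies over the arc $0<x<2\pi$, and $e^{-x}\Omega$ is invariant on it. So the threshold $h_0$ cannot be lowered in general.

\emph{The two-sided bound on the density.} The Lie algebra with $[e_1,e_2]=2e_2$, $[e_1,e_3]=-e_3$, and $[e_2,e_3]=0$ has $\phi=e^1\ne0$. For every $H$ we have $\dot\xi_2=2\xi_2\,\pa_{\xi_1}H$ and $\dot\xi_3=-\xi_3\,\pa_{\xi_1}H$. So the locally finite measures $|\xi_3|\,\Omega$ and $|\xi_2|^{-1/2}\Omega$ are invariant. The first density is locally bounded above, and the second is locally bounded away from zero. The role of such degenerate densities in nonholonomic mechanics is discussed in \cite{GOU}.

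\emph{Compactness of the base.} Let $E$ be the product of $T\R$ with the non-abelian two-dimensional Lie algebra. It is not unimodular. For $H=\frac12|\xi|^2+x$ the flow is complete, and the momentum $\xi_1$ conjugate to $x$ satisfies $\dot\xi_1=-1$. Hence $\{\xi_1=0\}$ is a global cross-section, and transporting a density from it gives a smooth positive invariant density.
\end{remark}

\end{document}
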